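\documentclass[10pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\title{\textbf{A short classification of the symmetric semi-classical solutions
on Einstein's static universe}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sanders showed that the symmetric quasi-free states of a free scalar field which solve the semi-classical Einstein equation on Einstein's static universe correspond to non-negative sequences obeying two explicit linear equations. We give a short proof for all masses $m\ge0$ and couplings $\xi$ with $m^2+\xi R>0$ and for all renormalisation constants, without assuming the Hadamard condition. The states are classified by solving a harmonic oscillator equation, and the ground state is renormalised by a second order Taylor expansion at imaginary time. No representation theory, self-adjoint extensions or general theorems on Hadamard states are needed. The computation corrects one constant in the original statement. We also recover the fact that the set of all solutions with a symmetric two-point distribution is empty, consists of the ground state alone, or is infinite.
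\end{abstract}

\section{Introduction}

The semi-classical Einstein equation
\begin{equation}\label{Eqn_SCE}
\frac{1}{\kappa}(G_{ab}+\Lambda g_{ab})=\langle T^{\mathrm{ren}}_{ab}\rangle_{\omega}
\end{equation}
couples a classical metric to a state $\omega$ of a quantum field. One of the few settings in which a large class of its solutions can be listed is Einstein's static universe
\[
M=\mathbb{R}\times\mathbb{S}^3,\qquad g=-\mathrm{d}t^2+a^2h\,,
\]
where $a>0$ and $h$ is the unit round metric, so that $R_{ab}=2h_{ab}$ and $R=6a^{-2}$. The matter is a real scalar field with Klein-Gordon operator
\begin{equation}\label{Eqn_P}
P:=-\Box+m^2+\xi R=\partial_t^2+a^{-2}(-\Delta_h+1+c)\,,\qquad c:=m^2a^2+6\xi-1\,.
\end{equation}
Throughout we take $m\ge0$ and $m^2+\xi R>0$, i.e.\ $c>-1$. A state or two-point distribution is called \emph{symmetric} if it is invariant under $\mathbb{R}\times\mathrm{SO}(4)$.

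The vacuum energy of this spacetime has a long history, see e.g.\ Ford \cite{Ford}, Dowker and Critchley \cite{DC} and, for general mass and coupling, Herdeiro, Ribeiro and Sampaio \cite{HRS}. Ju\'arez-Aubry \cite{JA} treated (\ref{Eqn_SCE}) on general static spacetimes as a constraint on initial data. The result that concerns us is due to Sanders \cite[Theorem 5.1]{Sanders}, who determined all symmetric quasi-free solutions on $M$. His classification of the states uses a positivity theorem for stationary states, microlocal restriction to a Cauchy surface, a Friedrichs extension and the irreducibility of the spaces of spherical harmonics. His treatment of the ground state uses its Hadamard property \cite{SV} and a fourth order expansion of oscillating mode sums.

Our purpose is to prove the same theorem by simpler means. We make two changes. First, we project onto eigenspaces of $\Delta_h$ before doing anything else, which reduces the classification of states to an ordinary differential equation. Second, we subtract the Hadamard series at imaginary time. There the difference solves an elliptic equation, which gives its regularity, and the mode sums can be expanded in $c$ with remainders that are uniform in the time separation.

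These tools have well-known precedents. Mode decompositions of homogeneous and isotropic states go back to L\"uders and Roberts \cite{LR}. For Wick rotation and its relation to the Hadamard property see Wald \cite{Wald} and, in much greater generality, \cite{GW,Wrochna}. Fulling \cite{Fulling} studied imaginary time mode sums by differentiating in the squared mass. The reduction of the radial Laplacian on $\mathbb{S}^3$ to a flat one underlies the image sums of \cite{DC}.

Section \ref{Sec_Ground} treats the ground state and Section \ref{Sec_Sym} the other symmetric states. Section \ref{Sec_Stress} evaluates the stress tensor, essentially as in \cite{Sanders} and with the same conventions. The main theorem and its corollary on the number of solutions follow in Section \ref{Sec_SCE}. No result of \cite{Sanders} is used. Our statement differs from the original in one respect: the constant $X_2$ printed there is too large by $\frac18(c-c^2)$, because of a slip that we locate in Appendix \ref{App_X2}.

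\section{The ground state and the Hadamard series}\label{Sec_Ground}

A rotation invariant function $f$ on $\mathbb{S}^3\times\mathbb{S}^3$ depends only on the geodesic distance $\chi\in[0,\pi]$, and
\begin{equation}\label{Eqn_radial}
(-\Delta_h+1)f=-\frac{1}{\sin\chi}\,\partial_\chi^2(f\sin\chi)\,.
\end{equation}
If $f\neq0$ is smooth and $-\Delta_hf=\lambda f$, then $f\sin\chi$ is a Dirichlet eigenfunction of $-\partial_\chi^2$ on $[0,\pi]$. Hence $\lambda+1=(n+1)^2$ for an integer $n\ge0$ and $f$ is a multiple of
\begin{equation}\label{Eqn_Z}
Z_n:=\frac{\sin((n+1)\chi)}{(n+1)\sin\chi}=\frac{1}{n+1}\sum_{j=0}^n\cos((n-2j)\chi)\,.
\end{equation}
Each $Z_n$ does occur, since it is a polynomial in $\cos\chi$, namely $C_n^{(1)}(\cos\chi)/(n+1)$ in Gegenbauer's notation. The argument applies in particular to the kernel of the projection onto any eigenspace of $-\Delta_h$. With respect to the volume of $a^2h$ these kernels are therefore
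\[
\Pi_n=\frac{(n+1)^2}{2\pi^2a^3}Z_n\,,\qquad n\ge0\,,
\]
where the factor follows from $\Pi_n(x,x)=\int\Pi_n(x,y)^2\,\mathrm{d}y$. On the range of $\Pi_n$ we have $P=\partial_t^2+\nu_n^2$, with
\[
\nu_n:=\frac{l_n}{a}\,,\qquad l_n:=\sqrt{(n+1)^2+c}>0\,.
\]
The ground state $\omega^{(\infty)}$ is the Fock vacuum of these oscillators. Its two-point distribution is
\begin{equation}\label{Eqn_ground}
\omega_2^{(\infty)}=\lim_{\epsilon\to0^+}\mathcal{G}(\epsilon+i(t-t'))\,,\qquad
\mathcal{G}(s):=\sum_{n=0}^\infty\frac{e^{-s\nu_n}}{2\nu_n}\Pi_n(x,x')\quad(\mathrm{Re}\,s>0)\,.
\end{equation}

We write $[\,\cdot\,]$ for restriction to the diagonal $D\subset M\times M$, and we set $\sigma_\epsilon:=\frac12(a^2\chi^2-(t-t'-i\epsilon)^2)$ and $\sigma:=\sigma_0$. Near $D$ the Hadamard series is defined by
\[
H:=\lim_{\epsilon\to0^+}\frac{1}{8\pi^2}\Big(\frac{u_0}{\sigma_\epsilon}+\sum_{j=1}^\infty\frac{(-2)^{-j}u_j}{(j-1)!}\sigma_\epsilon^{j-1}\log\sigma_\epsilon\Big)\,,
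\]
where the $u_j$ are the unique smooth solutions of the transport equations
\[
Pu_{j-1}=-\nabla^a\sigma\nabla_au_j-\big(j+\tfrac12\Box\sigma-2\big)u_j\,,\qquad u_{-1}=0\,,\quad[u_0]=1\,.
\]
Put $u:=\chi/\sin\chi$ and $\mu:=c/a^2$. By (\ref{Eqn_P}) and (\ref{Eqn_radial}), for any function $f$ of one variable,
\begin{equation}\label{Eqn_flat}
P\big(uf(\sigma)\big)=u\,(-2\sigma f''-4f'+\mu f)\,.
\end{equation}
In particular $Pu=\mu u$. Since $\Box\sigma=2+2\chi\cot\chi$ and $\nabla^a\sigma\nabla_au=(1-\chi\cot\chi)u$, the transport equations are solved by $u_j=(-\mu)^ju/j!$. Thus $H=\lim_{\epsilon\to0^+}u\,\eta(\sigma_\epsilon)$, where
\begin{equation}\label{Eqn_eta}
8\pi^2\eta(\sigma):=\frac1\sigma+v(\sigma)\log\sigma\,,\qquad
v(\sigma):=\sum_{j=0}^\infty\frac{(\mu/2)^{j+1}\sigma^j}{j!\,(j+1)!}=\frac\mu2+\frac{\mu^2}{8}\sigma+\ldots\,.
\end{equation}
Because $2\sigma v''+4v'=\mu v$, Equation (\ref{Eqn_flat}) gives for $\sigma>0$
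\begin{equation}\label{Eqn_q}
P\big(u\,\eta(\sigma)\big)=-u\,q(\sigma)\,,\qquad 8\pi^2q:=4v'+\frac{2v-\mu}{\sigma}\,.
\end{equation}
The function $q$ is entire and $q(0)=3\mu^2/(32\pi^2)$.

\begin{lemma}\label{Lem_Wick}
Let $\sigma_E:=\frac12(s^2+a^2\chi^2)$. For small $\chi$ the function $W_E(s):=\mathcal{G}(s)-u\,\eta(\sigma_E)$, $s>0$, extends to an even holomorphic function near $s=0$. Near $D$ we have
\[
W^{(\infty)}:=\omega_2^{(\infty)}-H=W_E(i(t-t'))\,.
\]
This function is real analytic, it depends only on $|t-t'|$ and $\chi$, and $[PW^{(\infty)}]=3\mu^2/(32\pi^2)$.
\end{lemma}
\begin{proof*}
Fix $x'$ and consider the elliptic operator $P_E:=-\partial_s^2+a^{-2}(-\Delta_h+1+c)$ on $\mathbb{R}\times\mathbb{S}^3$. From $(-\partial_s^2+\nu^2)e^{-\nu|s|}=2\nu\delta(s)$ we get $P_E\,\mathcal{G}(|s|)=\delta_{(0,x')}$.

Let $r=\sqrt{2\sigma_E}$ be the distance to $(0,x')$. For small $r>0$, Equations (\ref{Eqn_flat}, \ref{Eqn_q}) also hold with $P_E,\sigma_E$ in place of $P,\sigma$. Moreover, $u\,\eta(\sigma_E)-(4\pi^2r^2)^{-1}$ is $O(|\log r|)$ with gradient $O(r^{-1})$. Green's formula outside a shrinking ball therefore gives $P_E(u\,\eta(\sigma_E))=\delta_{(0,x')}-u\,q(\sigma_E)$, so
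\begin{equation}\label{Eqn_elliptic}
P_E\big(\mathcal{G}(|s|)-u\,\eta(\sigma_E)\big)=u\,q(\sigma_E)
\end{equation}
near $(0,x')$. A distributional solution of an elliptic equation with analytic coefficients and analytic right-hand side is analytic \cite[Theorem 8.6.1]{Hormander}. This provides the even extension of $W_E$, analytic in $(s,x)$ and holomorphic in $s$, on a set $|s|<\rho$, $\chi<\rho$. Viewing $\mathbb{S}^3$ as the unit quaternions, $W_E$ depends on $(x,x')$ only through $x'^{-1}x$, so it is analytic in all variables.

For $\mathrm{Re}\,s>0$ we have $\sigma_E\notin(-\infty,0]$, so $\mathcal{G}$ and $u\,\eta(\sigma_E)$ are holomorphic there. Their difference thus equals $W_E$ on the right half of the disc $|s|<\rho$. Now take $s=\epsilon+i(t-t')$, for which $\sigma_E=\sigma_\epsilon$, and let $\epsilon\to0^+$. Finally, (\ref{Eqn_elliptic}) continues analytically to $PW^{(\infty)}=u\,q(\sigma)$.
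\end{proof*}

We need two more coincidence limits. They involve $L:=\log(\frac12a^2)$ and the numbers
\begin{align}
X_1&:=-\frac{1+6c}{12}+S_1\,,& S_1&:=\sum_{k=1}^\infty\Big(\frac{k^2}{\sqrt{k^2+c}}-k+\frac{c}{2k}\Big)\,,\label{Eqn_X1}\\
X_2&:=\frac{1-5c}{120}+S_2\,,& S_2&:=\sum_{k=1}^\infty\Big(k^2\sqrt{k^2+c}-k^3-\frac{ck}{2}+\frac{c^2}{8k}\Big)\,.\label{Eqn_X2}
\end{align}

\begin{proposition}\label{Prop_values}
For all $c>-1$,
\[
[W^{(\infty)}]=\frac{4X_1-cL}{16\pi^2a^2}\,,\qquad
[\partial_t\partial_{t'}W^{(\infty)}]=\frac{16X_2-c^2(3+L)}{64\pi^2a^4}\,.
\]
\end{proposition}
\begin{proof*}
By Lemma \ref{Lem_Wick} these numbers are the limits of $W_E$ and $\partial_s^2W_E$ at $x=x'$ as $s\to0^+$. With $s=a\theta$, $k=n+1$ and $l=\sqrt{k^2+c}$ we have $4\pi^2a^2W_E=F-B$, where
\[
F(\theta)=\sum_{k=1}^\infty\frac{k^2}{l}e^{-\theta l}\,,\qquad
B(\theta)=\frac{1}{\theta^2}+\Big(\frac c4+\frac{c^2\theta^2}{32}+\ldots\Big)(L+2\log\theta)\,.
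\]
We expand the terms of $F$ to first order in $c$, and those of $F''=\sum k^2le^{-\theta l}$ to second order. Since $\partial_c=(2l)^{-1}\partial_l$, the derivative $\partial_c^N(l^pe^{-\theta l})$ has the form $l^{p-2N}Q(\theta l)e^{-\theta l}$ with a polynomial $Q$, so it is $O(l^{p-2N})$ \emph{uniformly in} $\theta\ge0$. Furthermore, $l^2\ge\min(1,1+c)k^2$ for all parameter values between $0$ and $c$. Taking $(p,N)=(-1,2)$ and $(1,3)$, we see that both Taylor remainders are $O(k^{-3})$ uniformly in $\theta$. At $\theta=0$ they are the terms of $S_1$ and $S_2$, so by dominated convergence
\begin{align*}
F&=\sum_{k=1}^\infty\Big(k-\frac c2\Big(\theta+\frac1k\Big)\Big)e^{-\theta k}+S_1+o(1)\,,\\
F''&=\sum_{k=1}^\infty\Big(k^3+\frac c2(k-\theta k^2)+\frac{c^2}{8}\Big(\theta^2k-\theta-\frac1k\Big)\Big)e^{-\theta k}+S_2+o(1)\,.
\end{align*}
Now $\sum k^{-1}e^{-\theta k}=-\log\theta+o(1)$, and the other sums follow by differentiating the Laurent series $\sum e^{-\theta k}=\frac1\theta-\frac12+\frac{\theta}{12}-\frac{\theta^3}{720}+\ldots$. Up to $o(1)$ this yields
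\begin{align*}
F&=\frac{1}{\theta^2}-\frac1{12}-\frac c2(1-\log\theta)+S_1\,,&
B&=\frac{1}{\theta^2}+\frac c2\log\theta+\frac{cL}{4}\,,\\
F''&=\frac{6}{\theta^4}+\frac1{120}-\frac c2\Big(\frac{1}{\theta^2}+\frac1{12}\Big)+\frac{c^2}{8}\log\theta+S_2\,,&
B''&=\frac{6}{\theta^4}-\frac{c}{2\theta^2}+\frac{c^2}{8}\log\theta+\frac{c^2(3+L)}{16}\,.
\end{align*}
Hence $F-B\to X_1-\frac14cL$ and $F''-B''\to X_2-\frac1{16}c^2(3+L)$.
\end{proof*}

\section{Symmetric two-point distributions}\label{Sec_Sym}

A two-point distribution is a distribution $\omega_2$ on $M\times M$ which is annihilated by $P$ in both arguments, is of positive type, $\omega_2(\bar f,f)\ge0$, and has the same anti-symmetric part as $\omega_2^{(\infty)}$. It belongs to exactly one quasi-free state, which is symmetric precisely when $\omega_2$ is. (As usual, quasi-free states have vanishing one-point distribution.) The functions
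\[
\Phi_n:=\cos(\nu_n(t-t'))\,Z_n(x,x')
\]
are symmetric bisolutions, invariant under exchange of their arguments, with $|\Phi_n|\le1=[\Phi_n]$. They are of positive type, because $\Pi_n$ and $e^{\pm i\nu_n(t-t')}$ are.

\begin{theorem}\label{Thm_sym}
The symmetric two-point distributions are exactly those of the form
\begin{equation}\label{Eqn_w}
\omega_2=\omega_2^{(\infty)}+w\,,\qquad w=\sum_{n=0}^\infty a_n\Phi_n\,,\qquad a_n\ge0\,,
\end{equation}
with a series that converges as a distribution. The $a_n$ are uniquely determined by $\omega_2$.
\end{theorem}
\begin{proof*}
By the properties of $\Phi_n$, (\ref{Eqn_w}) defines a symmetric two-point distribution, and applying $\Pi_n$ to $w$ recovers $a_n$.

Conversely, let $\omega_2$ be symmetric. Eigenfunction expansions of test functions converge in $C_0^\infty(M)$, so $\omega_2$ is the sum of the symmetric blocks $(\Pi_n\otimes\Pi_{n'})\omega_2$. Each block is a distribution in $(t,t')$ with values in a finite dimensional space of smooth kernels, and it is annihilated by $\partial_t^2+\nu_n^2$ and $\partial_{t'}^2+\nu_{n'}^2$. It is therefore a sum of four terms $e^{\pm i\nu_nt}e^{\pm i\nu_{n'}t'}K_{\pm\pm}(x,x')$. As the $\nu_n$ are positive and distinct, time translation invariance leaves only the terms with $n=n'$ and opposite signs. Their kernels are rotation invariant eigenfunctions of $\Delta_h$, hence multiples of $Z_n$. Thus
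\[
\omega_2=\sum_{n=0}^\infty\big(p_ne^{-i\nu_n(t-t')}+q_ne^{i\nu_n(t-t')}\big)Z_n\,.
\]
Comparing anti-symmetric parts with (\ref{Eqn_ground}) gives $(p_n-q_n)Z_n=\Pi_n/(2\nu_n)$, which is (\ref{Eqn_w}) with $a_n=2q_n$. Finally, take $f=\psi(t)Y(x)$ with $\Pi_nY=Y\neq0$ and $\int\psi e^{i\nu_nt}\,\mathrm{d}t=0\neq\int\psi e^{-i\nu_nt}\,\mathrm{d}t$. Then $\omega_2(\bar f,f)$ is a positive multiple of $q_n$, so $a_n\ge0$.
\end{proof*}

Since we allow states that are not Hadamard, we must also decide which of them have a stress tensor.

\begin{lemma}\label{Lem_C2}
The distribution $w$ in (\ref{Eqn_w}) is a twice differentiable function near $D$ if and only if $\sum a_n\nu_n^2<\infty$. In that case it is $C^2$ near $D$, with $[w]=\sum a_n$ and $[\partial_t\partial_{t'}w]=\sum a_n\nu_n^2$.
\end{lemma}
\begin{proof*}
Near $D$ we have $\chi=|y|$, where $y=\log(x'^{-1}x)\in\mathbb{R}^3$ is smooth. The function $\cos|y|$ is smooth on $\mathbb{R}^3$ with bounded derivatives. By (\ref{Eqn_Z}) the derivatives of $\Phi_n$ of order at most two are therefore $O(\nu_n^2)$. If $\sum a_n\nu_n^2<\infty$, the series converges in $C^2$ near $D$ and can be evaluated term by term.

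Conversely, let $w$ be twice differentiable near $D$. Choose test functions $f_j\ge0$ of unit integral whose supports shrink to a point $p$. Then $0\le\Phi_n(f_j,f_j)\to1$, so Fatou's lemma gives $\sum a_n\le w(p,p)$. The series thus converges uniformly, and at $x=x'$, $t-t'=\tau$ it equals $w(\tau)=\sum a_n\cos(\nu_n\tau)$. Fatou's lemma applied to $2\tau^{-2}(w(0)-w(\tau))$ now gives $\sum a_n\nu_n^2\le-w''(0)$.
\end{proof*}

\section{The renormalised stress tensor}\label{Sec_Stress}

Let $W$ be the part of $\omega_2-H$ that is even under exchange of its arguments. The expected stress tensor is defined when $W$ is twice differentiable near $D$, and this regularity is part of what it means to solve (\ref{Eqn_SCE}). The Hadamard prescription \cite{Moretti,HW}, with renormalisation constants $\alpha_i,\beta_i$ labelled as in \cite{Sanders}, reads
\begin{align}
\langle T^{\mathrm{ren}}_{ab}\rangle_\omega&:=\Theta_{ab}+(\alpha_1m^4+\beta_1\Lambda^2+\beta_3\Lambda m^2)g_{ab}+(\alpha_2m^2+\beta_2\Lambda)G_{ab}+\alpha_3I_{ab}+\alpha_4J_{ab}+\alpha_5K_{ab}\,,\notag\\
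\Theta_{ab}&:=[\nabla_{(a}\nabla'_{b)}W]-\tfrac12g_{ab}[\nabla^e\nabla'_eW+m^2W]+\xi(G_{ab}-\nabla_a\nabla_b+g_{ab}\Box)[W]+\frac{[u_2]}{16\pi^2}g_{ab}\,.\label{Eqn_Theta}
\end{align}
Here $I_{ab}$, $J_{ab}$ and $K_{ab}=4J_{ab}-I_{ab}$ arise by varying the integrals of $R^2$, $R_{ab}R^{ab}$ and $R_{abde}R^{abde}$. The curvature of $M$ is parallel and purely spatial, so
\[
I_{ab}=2RR_{ab}-\tfrac12R^2g_{ab}\,,\qquad
J_{ab}=2R_{adbe}R^{de}-\tfrac12R_{de}R^{de}g_{ab}=\tfrac13I_{ab}=K_{ab}\,.
\]
We introduce the combinations
\begin{equation}\label{Eqn_primes}
\frac{1}{\kappa'}:=\frac1\kappa-\alpha_2m^2-\beta_2\Lambda\,,\qquad
\frac{\Lambda'}{\kappa'}:=\frac\Lambda\kappa-\alpha_1m^4-\beta_1\Lambda^2-\beta_3\Lambda m^2\,,\qquad
c':=\frac{3\alpha_3+\alpha_4+\alpha_5}{6}\,.
\end{equation}
Only these three real numbers occur below, so $1/\kappa'=0$ is allowed. Equation (\ref{Eqn_SCE}) becomes
\begin{equation}\label{Eqn_SCE2}
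\frac{1}{\kappa'}(G_{ab}+\Lambda'g_{ab})=\Theta_{ab}+2c'I_{ab}\,.
\end{equation}

\begin{lemma}\label{Lem_Theta}
A state with the two-point distribution (\ref{Eqn_w}) has an expected stress tensor if and only if $\sum a_n\nu_n^2<\infty$. In that case $W=W^{(\infty)}+w$ and
\[
\Theta^a{}_a=\frac{\mu^2}{32\pi^2}-m^2[W]\,,\qquad
\Theta_{00}=[\partial_t\partial_{t'}W]+\frac{\mu^2}{64\pi^2}\,.
\]
\end{lemma}
\begin{proof*}
By Lemma \ref{Lem_Wick} we have $W=W^{(\infty)}+w$ with $W^{(\infty)}$ smooth, so Lemma \ref{Lem_C2} gives the first claim and shows that $W$ is then $C^2$. By symmetry $[W]$ is constant, so $0=\Box[W]=2[\Box W]+2[\nabla^e\nabla'_eW]$, i.e.
\[
[\nabla^e\nabla'_eW]=[PW]-(m^2+\xi R)[W]\,.
\]
Since $Pw=0$, we have $[PW]=3\mu^2/(32\pi^2)$. Inserting this and $[u_2]=\frac12\mu^2$ into (\ref{Eqn_Theta}) gives
\[
\Theta_{ab}=[\nabla_{(a}\nabla'_{b)}W]+\xi R_{ab}[W]-\frac{\mu^2}{64\pi^2}g_{ab}\,,
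\]
whose trace and $00$-component are as stated.
\end{proof*}

\section{Solutions of the semi-classical Einstein equation}\label{Sec_SCE}

The main theorem is now a matter of substitution.

\begin{theorem}[Sanders, with $X_2$ corrected]\label{Thm_main}
Let $a>0$, $\Lambda\in\mathbb{R}$, $m\ge0$ and $\xi\in\mathbb{R}$ satisfy $c=m^2a^2+6\xi-1>-1$, and let $\alpha_1,\ldots,\alpha_5,\beta_1,\beta_2,\beta_3\in\mathbb{R}$. Using (\ref{Eqn_X1}), (\ref{Eqn_X2}), (\ref{Eqn_primes}) and $L=\log(\frac12a^2)$, set
\begin{align*}
Y_1&:=\frac{-8m^2a^2X_1+c^2+2m^2a^2cL}{32\pi^2a^4}+\frac{R-4\Lambda'}{\kappa'}\,,\\
Y_2&:=\frac{-16X_2+2c^2+c^2L}{64\pi^2a^4}+\frac{R-2\Lambda'}{2\kappa'}-c'R^2\,.
\end{align*}
Then (\ref{Eqn_w}) defines a bijection between the set $\mathcal{S}_{qf}$ of symmetric quasi-free solutions of (\ref{Eqn_SCE}) and the set of sequences $a_n\ge0$ with
\begin{equation}\label{Eqn_moments}
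m^2\sum_{n=0}^\infty a_n=Y_1\,,\qquad\sum_{n=0}^\infty a_n\frac{l_n^2}{a^2}=Y_2\,.
\end{equation}
\end{theorem}
\begin{proof*}
If $\sum a_n\nu_n^2<\infty$, the series in (\ref{Eqn_w}) converges uniformly on $M\times M$. By Theorem \ref{Thm_sym} and Lemma \ref{Lem_Theta}, the symmetric quasi-free states with an expected stress tensor therefore correspond bijectively to the sequences $a_n\ge0$ with $\sum a_n\nu_n^2<\infty$.

For such a state both sides of (\ref{Eqn_SCE2}) are invariant tensors, hence constant linear combinations of $\mathrm{d}t^2$ and $h$. They agree if and only if their traces and $00$-components agree. We have $G^a{}_a=-R$, $G_{00}=\frac12R$, $I^a{}_a=0$ and $I_{00}=\frac12R^2$, so by Lemma \ref{Lem_Theta} these two conditions are
\begin{align*}
m^2[w]&=\frac{R-4\Lambda'}{\kappa'}+\frac{c^2}{32\pi^2a^4}-m^2[W^{(\infty)}]\,,\\
[\partial_t\partial_{t'}w]&=\frac{R-2\Lambda'}{2\kappa'}-c'R^2-\frac{c^2}{64\pi^2a^4}-[\partial_t\partial_{t'}W^{(\infty)}]\,.
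\end{align*}
By Lemma \ref{Lem_C2} the left-hand sides are those of (\ref{Eqn_moments}). By Proposition \ref{Prop_values} the right-hand sides are $Y_1$ and $Y_2$.
\end{proof*}

The consequences for general states \cite[Corollary 5.2]{Sanders} can be shortened by using convexity. As in the original, the last item relies on Kay's theorem \cite{Kay}: a state which has the same two-point distribution as a pure quasi-free state is equal to that state.

\begin{corollary}
In the setting of Theorem \ref{Thm_main}, let $\mathcal{S}$ be the set of all states, quasi-free or not, which solve (\ref{Eqn_SCE}) and have a symmetric two-point distribution.
\begin{enumerate}
\item $\omega^{(\infty)}\in\mathcal{S}$ iff $Y_1=Y_2=0$.
\item For $m=0$, $\mathcal{S}\neq\emptyset$ iff $Y_2\ge Y_1=0$.
\item For $m>0$, $\mathcal{S}\neq\emptyset$ iff $Y_1=Y_2=0$ or $m^2Y_2\ge(m^2+\xi R)Y_1>0$.
\item If $\mathcal{S}$ has two distinct elements, it is infinite.
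\item $\mathcal{S}$ has exactly one element iff $\omega^{(\infty)}\in\mathcal{S}$.
\end{enumerate}
\end{corollary}
\begin{proof*}
Equation (\ref{Eqn_SCE}) involves only $\omega_2$, so $\omega\in\mathcal{S}$ iff (\ref{Eqn_w}) and (\ref{Eqn_moments}) hold. Items 1 and 2 follow at once. For $m>0$ and a non-zero sequence, (\ref{Eqn_moments}) says that $Y_1>0$ and that $m^2Y_2/Y_1$ is the mean of the $\nu_n^2$ with probability weights $m^2a_n/Y_1$. The finite means fill the interval $[\nu_0^2,\infty)$, and $\nu_0^2=m^2+\xi R$, which proves item 3. Item 4 holds because $\mathcal{S}$ is convex.

If $\omega^{(\infty)}\in\mathcal{S}$, then $Y_2=0$, so every solution has $w=0$. As $\omega^{(\infty)}$ is pure, Kay's theorem gives $\mathcal{S}=\{\omega^{(\infty)}\}$. If $\omega^{(\infty)}\notin\mathcal{S}\neq\emptyset$, there is a quasi-free solution $\omega$ with $w\neq0$. Let $\omega'$ be the quasi-free state with $2w$ in place of $w$. The mixture $\frac12(\omega^{(\infty)}+\omega')$ has the same two-point distribution as $\omega$, so it lies in $\mathcal{S}$. It differs from $\omega$, because for real $f$ its fourth moment of the smeared field $\phi(f)$ exceeds that of $\omega$ by $3w(f,f)^2$, which is not identically zero. This proves item 5.
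\end{proof*}

\section{Discussion}

Apart from the standard definitions of the theory, the proof of Theorem \ref{Thm_main} rests on two textbook results: the eigenfunction expansion of the Laplacian on a compact manifold and analytic elliptic regularity. The positivity of $\omega_2-\omega_2^{(\infty)}$ and the smoothness of $\omega_2^{(\infty)}-H$, which the original argument imports from other papers, have been proved along the way. So has the fact that the second sum in (\ref{Eqn_moments}) converges exactly when the stress tensor exists. Equation (\ref{Eqn_radial}) takes the place of the theory of spherical harmonics. The expansion of the ground state is short because $Q(\theta l)e^{-\theta l}$ is bounded for $\theta\ge0$, which fails for the imaginary values of $\theta$ that correspond to real time.

We have not revisited the further results of \cite{Sanders} on entropy and on reduction of order.

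\appendix

\section{The constant $X_2$}\label{App_X2}

This appendix is not needed for the proofs. In \cite{Sanders} the polynomial part of $X_2$ is given as $\frac{1}{120}(1+10c-15c^2)$, whereas (\ref{Eqn_X2}) has $\frac1{120}(1-5c)$. The difference arises in Appendix C of that paper, in the expansion
\[
k^2l\,e^{-iT(l-k)}=k^3-\frac{icT}{2}k^2+\frac{4c-c^2T^2}{8}k+O(1)\,,\qquad l=\sqrt{k^2+c}\,,
\]
where the coefficient of $k$ is printed as $\frac18(4c-cT^2)$ and then used in that form. Since $T^2\sum ke^{-iTk}\to-1$ as $T\to0$ in the lower half plane, this adds $\frac18(c-c^2)$ to $X_2$. Indeed,
\[
\frac{1+10c-15c^2}{120}-\frac{c-c^2}{8}=\frac{1-5c}{120}\,,
\]
so the two computations agree once the coefficient is repaired. The correction adds $(c-c^2)/(32\pi^2a^4)$ to $Y_2$. It vanishes for $c\in\{0,1\}$, and it does not alter the form of any statement expressed in terms of $Y_1$ and $Y_2$.

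\end{document}
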